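\documentclass{ws-procs9x6}
\usepackage{slashed}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\epsilon}
\def\sl{\slashed}

\begin{document}

\title{LORENTZ VIOLATION AND THE LIMITS OF\\ EXTENDED SUPERSYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a renormalizable gauge theory with the fields of ${\mathcal N}=4$ Yang-Mills theory and more than eight supercharges is the usual Lorentz invariant theory in different variables. The bound is sharp: we construct theories with six and with eight supercharges whose Lorentz violation cannot be removed.
\end{abstract}

\bodymatter

\section{Introduction and background}

Supersymmetry does not require Lorentz symmetry, but it is hard to keep the first while giving up the second. Extending work of Berger and Kosteleck\'y \cite{BK}, Colladay and McDonald \cite{CM1,CM2} obtained Lorentz violating theories with sixteen supercharges by substituting $D_M+k_M{}^ND_N$ for $D_M$ in ten-dimensional Yang-Mills theory \cite{BSS}. As they discuss, a change of coordinates removes this twist, so it is visible only relative to other sectors. Their attempt at a CPT violating version met an obstruction \cite{CM2}.

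Existing results do not say whether one can do better. The no-go theorems for renormalizable operators \cite{NP,PS,Red} fix the superalgebra in advance. The classifications of Refs.~\cite{CLWY,CDI} concern infinitesimal deformations preserving all sixteen supercharges. Supersymmetry conditions for certain couplings of dimension less than four were derived, and solved in examples, in Refs.~\cite{Bon,Max,CFS}.

In this note we find the largest amount of supersymmetry compatible with irremovable Lorentz violation. We allow every renormalizable operator, with coefficients that need not be small, and we assume neither a superspace nor a particular superalgebra. We first fix notation.

Let $\mathfrak g$ be a compact simple Lie algebra with invariant inner product $\la\,,\ra$. Its invariant trilinear forms are spanned by $\la X,[Y,Z]\ra$ and, for $su(N)$ with $N\geq3$, a symmetric form $d$. The $\mathfrak g$-valued fields are $A_\mu$, six scalars $A_a=\phi_a$ $(a=4,\dots,9)$, and a fermion $\lambda$ with sixteen real components. Indices $M,N,P$ run from $0$ to $9$, the metric $g$ is mostly plus, and $\partial_a=0$. The standard lagrangian is
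\beq
{\mathcal L}_0=-\tfrac14\la F_{MN},F^{MN}\ra+\tfrac12\la\bar\lambda,\Gamma^MD_M\lambda\ra .
\eeq
The $\Gamma^M$ are real, $\bar\lambda=\lambda^T\Gamma_0$, and $\Gamma^{01\cdots9}\lambda=\lambda$. We suppress the factor of $i$ in fermion bilinears. A slash denotes Clifford multiplication by a form, as in $\sl m=\frac16m_{MNP}\Gamma^{MNP}$.

On commuting chiral spinors the bilinears $\bar\chi\Gamma^M\ep$ are symmetric, and the antisymmetric bilinears are exactly the $\bar\chi\sl m\ep$. Put $K^M(\ep)=\bar\ep\Gamma^M\ep$, so that $K^0=|\ep|^2$. For a null vector $p$ the form $K\cdot p$ is semidefinite. Its kernel is the eight-dimensional space $\ker\sl p$, on which $K\propto p$. Hence:
\begin{itemize}
\item[$(*)$] A space of chiral spinors of dimension greater than eight meets every $\ker\sl p$, and its vectors $K(\ep)$ span ${\bf R}^{10}$.
\end{itemize}
This count is familiar from the homogeneity theorem of supergravity \cite{FH}.

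By a {\it theory} we mean a real lagrangian with constant coefficients, taken modulo total derivatives, which is a sum of gauge invariant polynomials of dimension at most four and a Chern-Simons term. We require its kinetic terms to have positive energy, in the following sense. Write the dimension four part of the linearized field equations as $B(\partial)A=0$ and $\sigma^\mu\partial_\mu\lambda=0$, with $B$ and $\sigma^\mu$ real symmetric matrices. For ${\mathcal L}_0$ one has $B^{MN}(p)=p^2g^{MN}-p^Mp^N$. For $p_\mu=(\omega,\vec p\,)$, the $9\times9$ block of $B$ with $M,N\neq0$ is
\beq
b(\omega)=-\omega^2T+\omega Z(\vec p\,)+W(\vec p\,).
\eeq
We require $\sigma^0>0$, $T>0$, and $W(\vec p\,)\geq0$ with kernel spanned by $\vec p$ when $\vec p\neq0$. This holds whenever the Lorentz violating coefficients are small.

A {\it supersymmetry} is an odd derivation $Q$ which preserves the action and has the most general covariant form allowed by power counting,
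\beq\label{genQ}
QA_M=R_M^T\lambda,\qquad
Q\lambda=\tfrac12S^{\mu\nu}F_{\mu\nu}+S^{\mu a}D_\mu\phi_a+U(\phi,\phi)+\phi_a\xi^a .
\eeq
The coefficients may be arbitrary smooth functions of $x$. On the bosons we require $Q^2$ to be a translation, up to gauge and linear internal transformations:
\beq\label{closure}
Q^2A_M=K^NF_{MN}+X_M^a\phi_a,\qquad K^\mu\ {\rm constant}.
\eeq
A theory {\it has $n$ supercharges} if there is an $n$-dimensional real space ${\mathcal Q}$ of supersymmetries in which $Q\neq0$ implies $K^\mu\neq0$. Thus the supercharges need not commute with translations, and R-symmetry generators may occur in their anticommutators.

Two theories are {\it equivalent} if they are related by a linear change of coordinates, a rescaling of $\la\,,\ra$, invertible linear redefinitions of $\phi$ and of $\lambda$, and a shift $A_\mu\to A_\mu+c_\mu^a\phi_a$. The field redefinitions may depend on $x$.

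\medskip
\noindent{\bf Theorem.} {\it
(i) Every theory with more than eight supercharges is equivalent to ${\mathcal L}_0$.

(ii) There are theories with eight supercharges which are not equivalent to any Lorentz invariant theory.

(iii) There is a theory with six supercharges, some of which square to timelike translations, which is not equivalent to any Lorentz invariant theory.}
\medskip

We prove (ii) and (iii) in Sec.~2 and (i) in Sec.~3.

\section{Six and eight supercharges}

The most general theory whose dimension four part is ${\mathcal L}_0$ is
\begin{eqnarray}
{\mathcal L}&=&{\mathcal L}_0+\tfrac12\la\bar\lambda,\sl m\lambda\ra
+\tfrac12h^{MNP}\la A_M,\partial_NA_P+\tfrac13[A_N,A_P]\ra\nonumber\\
&&{}-\tfrac12{\mathcal M}^{ab}\la\phi_a,\phi_b\ra+s^{abc}d(\phi_a,\phi_b,\phi_c),\label{L3}
\end{eqnarray}
where $m$ and $h$ are three-forms and ${\mathcal M}$ and $s$ are symmetric. The components $h^{\mu\nu\rho}$ give the CPT violating Carroll-Field-Jackiw term \cite{CFJ}. Consider
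\beq\label{Q3}
QA_M=\bar\lambda\Gamma_M\ep,\qquad Q\lambda=\tfrac12F_{MN}\Gamma^{MN}\ep+\phi_a\xi^a .
\eeq
This satisfies (\ref{closure}) with $K=K(\ep)$ provided that $K^\mu(\ep)$ is constant.

The invariance conditions are essentially those of Refs.~\cite{Bon,CFS}, and we derive them in the form we need. The terms in $Q{\mathcal L}$ which are cubic in $\lambda$ or contain $DF$ cancel as they do for ${\mathcal L}_0$. Set $\xi^\mu=0$. The coefficients of $F_{MN}$, of $\phi_a$, and of the $d$ term give
\begin{eqnarray}
&&\Gamma^\mu\Gamma^{MN}\partial_\mu\ep+\sl m\Gamma^{MN}\ep+\Gamma^M\xi^N-\Gamma^N\xi^M=h^{MNP}\Gamma_P\ep,\label{c0}\\
&&(\sl\partial+\sl m)\xi^a+{\mathcal M}^{ab}\Gamma_b\ep=0,\qquad s^{abc}\Gamma_c\ep=0.\label{c2}
\end{eqnarray}
Define $m^N=\frac12\{\Gamma^N,\sl m\}$ and $\eta=\frac14(\sl\partial+\sl m)\ep$. Using
\beq
\sl m\Gamma^{MN}=\Gamma^{MN}\sl m-2\Gamma^Mm^N+2\Gamma^Nm^M-4m^{MNP}\Gamma_P,
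\eeq
condition (\ref{c0}) becomes
\begin{eqnarray}
\Gamma^Mu^N-\Gamma^Nu^M&=&(h+4m)^{MNP}\Gamma_P\ep,\label{c1}\\
u^N&=&\xi^N-2\partial^N\ep-2m^N\ep+2\Gamma^N\eta.\nonumber
\end{eqnarray}
Both constructions below have $h=-4m$, $s=0$ and $u^N=0$.

\subsection{Six supercharges}

Let $\tau=\Gamma^{012}$, fix $\kappa\neq0$, and take
\beq\label{six}
\sl m=\kappa\left(\tau+\Gamma^{789}-\Gamma^{347}-\Gamma^{358}-\Gamma^{369}
+\Gamma^{567}+\Gamma^{648}+\Gamma^{459}\right).
\eeq
Let ${\mathcal M}$ equal $16\kappa^2$ times the identity on $\phi_7,\phi_8,\phi_9$, with all other entries zero. This choice is modeled on three-dimensional ${\mathcal N}=3$ Yang-Mills-Chern-Simons theory \cite{KLL}, with $x^3$ treated as a label as in Ref.~\cite{GW}.

The matrices
\beq
P_0=\tau\Gamma^{789},\quad P_1=\tau\Gamma^{347},\quad P_2=\tau\Gamma^{358},\quad P_3=\tau\Gamma^{369}
\eeq
are commuting involutions with $P_1P_2P_3=\Gamma^{01\cdots9}$. Their joint eigenspaces on chiral spinors have dimension two. Take $\ep$ constant, with $P_0\ep=\ep$ and $P_i\ep=s_i\ep$, where $(s_1,s_2,s_3)$ is a permutation of $(1,-1,-1)$. These spinors span a six-dimensional space.

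On such a spinor the eight monomials of (\ref{six}), taken with their signs, act as $\tau$ times
\beq
1,\ \ 1,\ \ -s_1,\ \ -s_2,\ \ -s_3,\ \ -s_1,\ \ -s_2,\ \ -s_3 .
\eeq
For the last three, use $\tau\Gamma^{567}=-P_0P_2P_3$ and its cyclic images. Thus $\sl m\ep=4\kappa\tau\ep$ and $\eta=\kappa\tau\ep$.

Let $\sl m_{[N]}$ be the sum of the monomials containing the index $N$. Then $m^N=\Gamma^N\sl m_{[N]}$ with no sum, and
\beq
\sl m_{[N]}\ep=\eta\quad(N\leq6),\qquad \sl m_{[6+i]}\ep=(1-2s_i)\eta .
\eeq
Hence $u^N=0$ if we choose
\beq
\xi^4=\xi^5=\xi^6=0,\qquad \xi^{6+i}=-4\kappa s_i\Gamma^{6+i}\tau\ep .
\eeq
The last seven monomials anticommute with $\tau$. Therefore $\sl m\tau\ep=-2\kappa\ep$ and $\sl m_{[6+i]}\tau\ep=-\kappa(1-2s_i)\ep$. It follows that
\beq
\sl m\,\xi^{6+i}=-4\kappa s_i\Gamma^{6+i}(2\sl m_{[6+i]}-\sl m)\tau\ep=-16\kappa^2\Gamma^{6+i}\ep ,
\eeq
which is (\ref{c2}). The six-dimensional space is invariant under $Spin(1,2)$, so it contains spinors with $K^\mu$ timelike.

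The field redefinitions do not change ${\mathcal L}$ restricted to $\phi=\lambda=0$. This restriction contains a nonzero Chern-Simons term, which no Lorentz invariant theory does. This proves (iii).

\subsection{Eight supercharges}

Let $\ell=dx^0+dx^3$, and let $\varpi$ be any two-form in the eight directions $1,2,4,\dots,9$. Take $m=\ell\wedge\varpi$, ${\mathcal M}=0$, and
\beq
\ep=\exp\left(-(\ell\cdot x)\sl\varpi\right)\ep_0,\qquad \sl\ell\ep_0=0,\qquad \xi^a=0 .
\eeq
Then $m^N\ep=\ell^N\sl\varpi\ep=-\partial^N\ep$ and $\eta=0$, so (\ref{c2}) and (\ref{c1}) hold. The vector $K$ is a constant multiple of $\ell$. This gives a 28-parameter family of theories with eight supercharges. The member with only $\varpi_{12}\neq0$ is a case of the null $\theta$-angle theories of Chu and Ho \cite{CH}.

If $\varpi_{12}\neq0$, the Lorentz violation is irremovable as before. If $\varpi_{1a}$ or $\varpi_{2a}$ is nonzero, ${\mathcal L}$ contains a term $\la\phi_a,F_{\mu\nu}\ra$, whereas a Lorentz invariant theory has no term linear in $\phi$ at $\lambda=0$. A shift with $c\neq0$ creates an uncancelled term $\la\phi_a,D^\mu F_{\mu\nu}\ra$, and the other redefinitions only multiply the coefficient of $\la\phi_a,F_{\mu\nu}\ra$ by invertible matrices. So these theories are also irremovably Lorentz violating. This proves (ii).

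\section{More than eight supercharges}

Assume now that $n=\dim{\mathcal Q}>8$. Fix a point, freeze $R$, $S$, $U$ and $K$ at their values there, and drop $\xi$. Both $\xi$ and the derivatives of the coefficients produce only terms of lower dimension. The frozen $Q$ is therefore a symmetry of the dimension four part ${\mathcal L}_4$, and it satisfies $Q^2A_M=K^NF_{MN}$. We use frozen supercharges in Secs.~3.1--3.4.

\subsection{The light cone}

At the linearized level write $QA=R^T\lambda$ and $Q\lambda=S(\partial)A$. Invariance and closure read
\beq\label{lin}
\sigma(p)S(p)=RB(p),\qquad R^TS(p)=pK^T-(K\cdot p)\,1 ,
\eeq
where $\sigma(p)=\sigma^\mu p_\mu$. Gauge invariance gives $B(p)p=0$.

Fix $\vec p\neq0$, and call $\omega\neq0$ a root if $b(\omega)$ is singular. Temporal gauge identifies $\ker b(\omega)$ with $\ker B(p)$ modulo $p$. For $0\neq v\in\ker b(\omega)$,
\beq
v\cdot b'(\omega)v=-(\omega^2\,v\cdot Tv+v\cdot Wv)/\omega
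\eeq
has sign opposite to $\omega$. Gauge invariance gives $\vec p\cdot b(\omega)\vec p=-\omega^2\vec p\cdot T\vec p$. So $b$ has exactly eight positive eigenvalues for small $\omega\neq0$, and none for large $|\omega|$. Counted with multiplicity, there are thus eight positive and eight negative roots. The remaining two zeros of $\det b$ are at $\omega=0$.

For $v$ as above, (\ref{lin}) gives $Sv\in\ker\sigma(p)$. Differentiate the first equation of (\ref{lin}) in $\omega$, apply it to $v$, and contract with $Sv$. Differentiating $Bp=0$ shows that $p\cdot B'v=0$, so the second equation gives
\beq\label{norm}
(Sv)\cdot\sigma^0(Sv)=-(K\cdot p)\;v\cdot b'(\omega)v .
\eeq
Hence at each root ${\rm sgn}(\omega)\,K\cdot p$ is a positive semidefinite quadratic form on ${\mathcal Q}$. Its rank is at most $f(\omega)=\dim\ker\sigma(p)$. Comparing a positive and a negative root gives $K^0\geq0$, with equality only if $K^i p_i=0$ for all $\vec p$. So $K^0$ is positive definite on ${\mathcal Q}$. Since $\sigma^0>0$, we also have $\sum_\omega f(\omega)\leq16$.

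Suppose there were three distinct roots, say $\omega_1<0<\omega_2<\omega_3$; the other case is symmetric. The forms $K\cdot p$ at two different roots differ by a nonzero multiple of $K^0$. The form at $\omega_3$ is therefore definite, so $f(\omega_3)\geq n$. The kernels at $\omega_1$ and $\omega_2$ meet only in zero, so $f(\omega_1)+f(\omega_2)\geq n$. This gives $2n\leq16$, a contradiction.

There are thus exactly two roots $\omega_-<0<\omega_+$, and
\beq
\det b=-\det T\;\omega^2q^8,\qquad q=(\omega-\omega_+)(\omega-\omega_-).
\eeq
The coefficients of $\omega^{17}$ and $\omega^{16}$ show that $\omega_++\omega_-$ is linear and $\omega_+\omega_-$ is quadratic in $\vec p$. A linear change of coordinates which preserves $\sigma^0>0$ and $T>0$ then makes $q=\omega^2-|\vec p\,|^2$.

For fixed $Q\neq0$ we have $K\cdot p\neq0$ on a dense subset of the light cone. There (\ref{norm}) shows that $S$ is injective on the eight polarizations, so $f(\omega_+)=f(\omega_-)=8$. After normalizing $\sigma^0=1$, continuity gives $(\sigma^ip_i)^2=|\vec p\,|^2$ for all $\vec p$. The real Clifford algebra on three generators has a unique sixteen-dimensional representation. We may therefore take $\sigma^\mu=\Gamma_0\Gamma^\mu$.

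\subsection{Bosonic kinetic terms}

We have shown that $B(p)$ has rank one on the light cone. We deduce that it is standard. (For the photon alone, the absence of birefringence is known to yield a metric \cite{LH}.)

Parametrize the complex cone by two-component spinors, $p=z\tilde z$. By unique factorization $B=c\,vv^T$ there, with $c$ a polynomial and $v$ a vector of coprime polynomials. Both are bihomogeneous in $(z,\tilde z)$. Reality forces $v$ to have bidegree $(0,0)$ or $(1,1)$, and lets us choose $c$ and $v$ real. Thus $B=p^2G+c\,vv^T$ for all $p$, with $G$ constant.

If $v$ is constant, $Bp=0$ gives first $v^\mu=0$ and then $G^{\mu\nu}=0$, contradicting $T>0$. So $v=Lp$ is linear and $c$ is a nonzero constant. Gauge invariance reads
\beq
p^2\,Gp=-c\,(p\cdot Lp)\,Lp .
\eeq
If $p\cdot Lp$ vanished identically, then $G^{\mu\nu}=0$ and $B^{\mu\nu}$ would have rank at most one, again contradicting $T>0$. Since $p^2$ is irreducible, $p\cdot Lp$ is a nonzero multiple of $p^2$, and $Gp$ is a nonzero multiple of $Lp$. Therefore
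\beq
B=p^2G-c_0^{-1}(Gp)(Gp)^T,\qquad G^{\mu\nu}=c_0\,g^{\mu\nu},
\eeq
for a constant $c_0\neq0$. The shift of $A_\mu$ by $c_0^{-1}G_\mu{}^a\phi_a$ removes $G^{\mu a}$. Then $T>0$ gives $c_0>0$ and $G^{ab}>0$, and rescalings make $B$ standard.

The quadratic terms which do not contribute to $B$ are total derivatives, or reduce to $\la F_{\mu\nu},[\phi_a,\phi_b]\ra$. So ${\mathcal L}_4$ is the sum of the standard covariant kinetic terms and interactions of the types
\beq\label{types}
\phi\phi F,\qquad \phi\phi D\phi,\qquad \phi\lambda\lambda,\qquad \phi^4 .
\eeq

\subsection{Lorentz invariance of the interactions}

Write $QA_M=\bar\lambda\zeta_M$. Evaluating the first equation of (\ref{lin}) on basis vectors gives $S^{\mu a}=\Gamma^\mu\zeta^a$, and $S^{\mu\nu}=\Gamma^\mu\zeta^\nu$ for $\mu\neq\nu$. Antisymmetry of $S^{\mu\nu}$ forces $\zeta_\mu=\Gamma_\mu\ep$ for a single spinor $\ep$. Thus
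\beq
Q\lambda=\tfrac12F_{\mu\nu}\Gamma^{\mu\nu}\ep+D_\mu\phi_a\Gamma^\mu\zeta_a+U(\phi,\phi).
\eeq
The second equation of (\ref{lin}) gives
\beq\label{bil}
K^\mu=\bar\ep\Gamma^\mu\ep,\quad K^a=\bar\ep\zeta_a,\quad
\bar\zeta_a\Gamma^\mu\zeta_b=K^\mu\delta_{ab},\quad \bar\zeta_a\Gamma^{\mu\nu}\ep=0 .
\eeq
In particular $Q\mapsto\ep$ is injective. Its image $\Sigma$ has dimension $n>8$.

Let $p$ be any null four-vector, and rotate $\vec p$ to the $x^3$ axis. By $(*)$ there is a $Q\neq0$ with $\sl p\ep=0$, so that $K^\mu\propto p^\mu$. Then (\ref{bil}) gives $\sl p\zeta_a=0$ and $K^a=0$. It also shows that the eight spinors $\zeta_1,\zeta_2,\zeta_4,\dots,\zeta_9$ form an orthogonal basis of $\ker\sl p$ in their chirality. Since $K^a=0$, there is no $\phi\phi$ term in $Q^2A_M$. Hence $\bar U\zeta_M=0$ for these eight spinors, which means $\sl pU=0$.

All the spinors in $Q$ are therefore annihilated by $\sl p$, and $Q$ is homogeneous under boosts along $x^3$. Each boost weight component of ${\mathcal L}_4$ must be invariant separately.

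Let $\bar p$ be the spatial reflection of $p$. Give $\bar p^\mu D_\mu$ weight $-1$, and split $\lambda=\lambda_++\lambda_-$ with $\sl p\lambda_-=0$, where $\lambda_\pm$ has weight $\pm\frac12$. The component of weight $-1$ is ${\mathcal L}_B+{\mathcal L}_F$, where ${\mathcal L}_B$ consists of terms $\phi\phi F$ and $\phi\phi D\phi$, and ${\mathcal L}_F$ consists of terms $\phi\lambda_-\lambda_-$.

The variations of $A_1,A_2,\phi_4,\dots,\phi_9$ are eight independent combinations of the components of $\lambda_+$. The variations of $A_0$ and $A_3$ contain only $\lambda_-$. The terms linear in $\lambda_+$ and free of $\lambda_-$ therefore force $\delta{\mathcal L}_B/\delta\phi_a=0$. Every term of ${\mathcal L}_B$ contains $\phi$, so ${\mathcal L}_B$ is a total derivative. The terms $\lambda_+\lambda_-\lambda_-$ then force ${\mathcal L}_F=0$.

The coefficients of the interactions (\ref{types}) are Lorentz scalars, vectors $v_\mu$ and two-forms $t_{\mu\nu}$. We have shown that, for every null $p$, $v_\mu p^\mu=0$ and $t_{\mu\nu}p^\mu e^\nu=0$ for all $e\perp p$. These conditions imply $v=t=0$, so ${\mathcal L}_4$ is Lorentz invariant.

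\subsection{Yukawa couplings and the potential}

The remaining interactions are a quartic potential and
\beq
\tfrac12\la\bar\lambda,\rho^a[\phi_a,\lambda]\ra+\tfrac12d(\bar\lambda,y^a\lambda,\phi_a).
\eeq
Here each $y^a$ is an internal three-form. For $t\in{\bf R}^6$, the matrix $\rho(t)=t_a\rho^a$ has the form $\sl r+J\sl r'$, with $r,r'$ internal vectors and $J=\Gamma^{0123}$. The terms $\lambda F_{\mu\nu}\phi$ in $Q{\mathcal L}_4$ give
\beq
\zeta_a=\rho^a\ep,\qquad y^a\ep=0\qquad(\ep\in\Sigma).
\eeq

By (\ref{bil}), the quadratic form
\beq
\rho(t)^T\rho(t)-|t|^2=|r|^2+|r'|^2-|t|^2+J[\sl r,\sl r']
\eeq
vanishes on $\Sigma$. The last term is traceless and squares to a scalar. So this form is either a scalar or has two eigenspaces of dimension eight. Since $\Sigma$ meets every subspace of dimension eight, the form is zero.

The nine symmetric matrices $\Gamma_0\Gamma^i$, $\Gamma_0\rho^a$ therefore satisfy the Clifford relations. Such a system is unique up to orthogonal equivalence and the sign of one generator. After an orthogonal transformation of $\lambda$, and possibly $\phi_9\to-\phi_9$, we have $\rho^a=\Gamma^a$ and $\zeta_a=\Gamma_a\ep$.

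The terms $d(\lambda,\lambda,\lambda)$ in $Q{\mathcal L}_4$ say that the three-form $\sum_a(\Gamma_0y^a)\wedge(\Gamma_0\Gamma_a\ep)$ on ${\bf R}^{16}$ vanishes. Contracting it with $\ep$ gives $K_a(\ep)\,y^a=0$. By $(*)$, $y^a=0$.

Now ${\mathcal L}_4={\mathcal L}_0+V'(\phi)$, and $Q$ differs from the standard transformation by a term $U'(\phi,\phi)$. The terms $\lambda\phi D\phi$ give $U'=0$. Since the $\Gamma_a\ep$ are independent, the terms $\lambda\phi^3$ then give $V'=0$. Hence ${\mathcal L}_4={\mathcal L}_0$. The same equations show that the frozen supercharges are standard at every point. So the full theory has the form (\ref{L3}), and its supercharges have the form (\ref{Q3}).

\subsection{Operators of lower dimension}

Equation (\ref{c2}) gives $s=0$. Next we show that $e=h+4m$ vanishes; this was checked in symmetric examples in Ref.~\cite{CFS}. We use the following observation. If $\Gamma^Mu^N=\Gamma^Nu^M$ for all $M,N$ in a set of at least three orthonormal directions, then these $u^M$ vanish. Indeed, writing $u^M=\Gamma^Mw^M$ with no sum gives $w^M+w^N=0$ for every pair $M\neq N$.

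Consider the complex three-forms $e$ for which
\beq\label{eeq}
e^{MNP}\Gamma_P\ep=\Gamma^Mu^N-\Gamma^Nu^M
\eeq
can be solved for $u$ on a space of spinors $\ep$ of dimension at least three. They form a closed $Spin(10,{\bf C})$-invariant cone. If this cone is nonzero, Borel's fixed point theorem shows that it contains a highest weight vector $e=a_1\wedge a_2\wedge a_3$, where the $a_i$ span a totally null three-plane.

There are four orthonormal directions orthogonal to the $a_i$. When $M$ is one of them, the left side of (\ref{eeq}) vanishes. The observation gives $u^M=0$ in these four directions, and then $u^N=0$ for all $N$. Hence $\sl a_i\ep=0$ for $i=1,2,3$. These equations have only a two-dimensional space of chiral solutions, a contradiction.

So $h=-4m$, and (\ref{c1}) gives $u=0$. Write $m_{(j)}$ for the part of $m$ with $j$ spacetime indices. Since $\Gamma^\mu m_\mu=\sum_jj\,\sl m_{(j)}$, the equation $u=0$ and the definition of $\eta$ give
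\begin{eqnarray}
&&\partial_\mu\ep=-m_\mu\ep+\Gamma_\mu\eta,\qquad \xi^a=2m^a\ep-2\Gamma^a\eta,\label{kill}\\
&&(\sl m_{(0)}-\sl m_{(2)}-2\sl m_{(3)})\ep=0.\label{dil}
\end{eqnarray}

Again take any null $p$, with $\vec p$ along $x^3$, and a $Q\neq0$ with $K^\mu\propto p^\mu$. Because $K^\mu$ is constant, $\sl p\ep(x)=0$ at every point. Put $w_{MN}=p^Pm_{PMN}$ and $t_I=w_{Ia}\Gamma^a$ for $I=1,2$. Multiplying the first equation of (\ref{kill}) by $\sl p$ gives
\beq\label{peta}
\sl p\,\Gamma_\mu\eta=-2w_{\mu N}\Gamma^N\ep .
\eeq
The cases $\mu=1,2$ give two expressions for $\sl p\eta$, whose equality is $\Gamma^1t_1\ep=\Gamma^2t_2\ep$. Multiplying (\ref{dil}) by $\sl p$ gives
\beq
(\Gamma^1t_1+\Gamma^2t_2+2w_{12}\Gamma^{12})\ep=0 .
\eeq
Hence $(t_1+w_{12}\Gamma^2)\ep=0$. A nonzero Euclidean vector acts invertibly, so $w_{12}=0$ and $t_1=0$, and then $t_2=0$. As $p$ is arbitrary, $m_{(2)}=m_{(3)}=0$.

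Put $E=m_{(0)}$ and $V_\mu=m_\mu$, which now lies in $spin(6)$. Define $\nabla_\mu Y=[V_\mu,Y]$ and ${\mathcal F}_{\mu\nu}=[V_\mu,V_\nu]$. The right side of (\ref{peta}) vanishes for every $\mu$, so $\eta=0$ for the chosen $Q$. Thus $\partial_\mu\ep=-V_\mu\ep$ and $\sl E\ep=0$. Differentiating these equations gives
\beq\label{ann}
{\mathcal F}_{\mu\nu}\ep=0,\qquad(\nabla_\mu\sl E)\ep=0 .
\eeq
Substitute $\xi^a=2m^a\ep=(\Gamma^\mu\nabla_\mu\Gamma^a+\{\sl E,\Gamma^a\})\ep$ into (\ref{c2}). The result is
\beq
\left(\tfrac12\Gamma^{\mu\nu}{\mathcal F}_{\mu\nu}+\Gamma^\mu\nabla_\mu\sl E+\sl E^2\right)\Gamma^a\ep
+\left(\nabla^\mu\nabla_\mu\Gamma^a+{\mathcal M}^{ab}\Gamma_b\right)\ep=0 .
\eeq
Multiplication by $\sl p$ leaves $Y\Gamma^a\ep=0$, where
\beq
Y=\sum_{I=1,2}\Gamma^Ip^\mu{\mathcal F}_{\mu I}+p^\mu\nabla_\mu\sl E .
\eeq
By (\ref{ann}), $Y$ also annihilates $\Gamma^1\ep$ and $\Gamma^2\ep$. These eight spinors span a half-spin representation of the transverse $Spin(8)$. Now $Y$ is a transverse three-form, and no nonzero three-form annihilates a half-spin representation. So $p^\mu{\mathcal F}_{\mu I}=0$ for every null $p$, and therefore ${\mathcal F}=0$.

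Up to a scalar mass term, $m_{(1)}$ and $h_{(1)}=-4m_{(1)}$ enter (\ref{L3}) exactly as a background R-symmetry connection $V_\mu$. This connection is flat, so the R-symmetry rotation $\exp(-x^\mu V_\mu)$ removes it. We are left with (\ref{L3}) with $m=E(x)$, $h=-4E(x)$ and some ${\mathcal M}(x)$. Conditions (\ref{c2}), (\ref{kill}) and (\ref{dil}) remain valid with these coefficients.

For every $Q\in{\mathcal Q}$ we now have $\partial_\mu\ep=\Gamma_\mu\eta$. The observation above, applied to $\partial^\mu\eta$, shows that $\eta$ is constant. Since $|\ep|^2=K^0$ is constant, $\eta=0$. With $E^a=\frac12\{\Gamma^a,\sl E\}$, the remaining conditions are
\beq
\sl E\ep=0,\qquad 2\Gamma^\mu(\partial_\mu E^a)\ep+2\sl EE^a\ep+{\mathcal M}^{ab}\Gamma_b\ep=0 .
\eeq
Contract the second equation with $\bar\ep$. The first two terms drop out by the antisymmetry of three-form bilinears, leaving ${\mathcal M}^{ab}K_b(\ep)=0$. By $(*)$, ${\mathcal M}=0$.

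Next multiply the same equation by $\Gamma_a$. Using $\Gamma_aE^a=3\sl E$ and $(\partial_\mu\sl E)\ep=0$, we get $\sum_aE^aE^a\ep=0$. The $E^a$ are antisymmetric matrices, so $E^a\ep=0$ for all $\ep\in\Sigma$. A nonzero element of $spin(6)=su(4)$ has at most two zero eigenvalues on ${\bf C}^4$, and hence a kernel of real dimension at most eight on chiral spinors. Therefore $E=0$ and ${\mathcal L}={\mathcal L}_0$. This proves (i).

\section{Extensions and clarifications}

We close with some remarks on the scope of the theorem.

\begin{itemize}
\item For simple $\mathfrak g$, part (i) shows that the twisted theories of Refs.~\cite{CM1,CM2} are, up to equivalence, the only ones with sixteen supercharges. No other modification of the superalgebra of the form (\ref{closure}) helps. In particular, a Carroll-Field-Jackiw term is incompatible with more than eight supercharges.

\item Sections 3.1 and 3.2 use only the linearized theory, so their conclusion also holds in the abelian case. The later steps use the bracket.

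\item Part (i) extends to semisimple $\mathfrak g$. The transformations (\ref{genQ}) do not mix the simple factors, so (i) applies to each of them. Their light cones agree, since each bounds the convex hull of the vectors $K^\mu$. The only terms which could couple two factors are quartic potentials, and these vanish as $V'$ did in Sec.~3.4.

\item The Janus ansatz of Ref.~\cite{Max} admits no solution with six supercharges. It takes the fermion mass matrix to be a function times a constant matrix, in a frame with no R-symmetry connection. The theory (\ref{six}) is not of that form.

\item Power counting is essential. Noncommutative Yang-Mills theory violates Lorentz invariance and keeps sixteen supercharges, by means of operators of dimension six and higher \cite{CLWY,CDI}.

\item All statements concern the classical action. The supercharges of Sec.~2.2 square to a single null translation. If a timelike translation is required, the theorem places the maximal number of supercharges between six and eight, and we have not determined it.
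\end{itemize}

\end{document}
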